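\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}{Example}

\newcommand{\om}{\omega}
\newcommand{\cP}{\mathscr P}
\newcommand{\cR}{\mathscr R}
\newcommand{\cC}{\mathscr C}
\newcommand{\cG}{\mathscr G}
\newcommand{\Pw}{\cP(\om)}
\newcommand{\Fin}{\mathrm{Fin}}
\newcommand{\OD}{\mathrm{OD}}
\newcommand{\rL}{\mathbf L}
\newcommand{\dB}{\mathbb B}
\newcommand{\dA}{\mathbb A}
\newcommand{\sq}{\subseteq}
\newcommand{\dif}{\smallsetminus}
\newcommand{\res}{\mathbin{\restriction}}
\newcommand{\dn}{\mathord{\downarrow}}
\newcommand{\we}{{}^\frown}
\newcommand{\itp}{\vartriangleleft}
\newcommand{\ang}[1]{\langle #1\rangle}
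\newcommand{\done}[1]{\hfill$\square$~({\small #1})\par\medskip}

\begin{document}

\title{On balanced ideals and analytic quotients\\ in the Cohen model}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that, in the Solovay model, the ultrafilter theory of an ideal
on $\om$ is balanced if and only if the ideal is a countable union of
compact families satisfying a finite interpolation condition. This
answers a question of Kowalczyk and Zapletal. All such ideals are
$F_\sigma$, and some of them are tall. We also prove that the same
condition characterizes the analytic ideals whose quotient is isomorphic
to $\Pw/\Fin$ in the Cohen model.
\end{abstract}

\section{Introduction}

The problem of separating two families of sets modulo finite is as old
as the gaps of Hausdorff \cite{H}. Forcing supplies a case in which
separation always succeeds: if two almost disjoint subsets of $\om$ lie
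in mutually generic extensions, then a set in the ground model separates
them. Facts of this kind are the basis of the theory of balanced forcing
\cite{LZ}, by which one adds an object such as an ultrafilter to the
Solovay model and keeps control of the extension.

Kowalczyk and Zapletal \cite{KZ} call a propositional theory
\emph{balanced} if it admits interpolation between independent
extensions. For the theory that describes an ultrafilter disjoint from
an ideal $I$, this is the above separation property with $I$ in place of
$\Fin$. They proved that the theory is balanced if $I$ has a
well-orderable set of generators, which for an ideal on $\om$ in the
Solovay model means a countable one. They left open whether this is
necessary, gave several examples of imbalance, and asked for a
characterization of the ideals on $\om$ with balanced ultrafilter theory
\cite[Question 1.5]{KZ}.

Our answer uses the following notions. Let $K,L\sq\Pw$. A pair of
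families $\cR,\cC\sq\Pw$ is a \emph{$K$-rectangle} if $R\cap C\in K$ for
all $R\in\cR$ and $C\in\cC$. A set $b\sq\om$ is an \emph{$L$-separator}
of this pair if
\[
R\dif b\in L\quad\text{and}\quad C\cap b\in L
\qquad\text{for all } R\in\cR,\ C\in\cC .
\]
We write $K\itp L$ if every $K$-rectangle has an $L$-separator. For
compact hereditary $K,L$ this is a statement about finite sets
(Lemma~\ref{fin}). An ideal $I$ has \emph{compact interpolation} if there
are compact hereditary families $K_n,L_n\sq I$ such that
\[
I=\bigcup_{n<\om}K_n\qquad\text{and}\qquad K_n\itp L_n\ \text{ for all }n .
\]

\begin{theorem}[in the Solovay model]\label{main}
For any ideal $I$ on $\om$ the following are equivalent:
\begin{enumerate}
\item[\rm(i)] the ultrafilter theory of $I$ is balanced;
\item[\rm(ii)] $I$ has compact interpolation;
\item[\rm(iii)] $I$ is a countable union of compact hereditary families
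$K$ such that every $K$-rectangle has an $I$-separator;
\item[\rm(iv)] $I$ has no generic gap (Definition~\ref{gap}).
\end{enumerate}
In particular, only $F_\sigma$ ideals have a balanced ultrafilter theory.
\end{theorem}

The class so described is strictly larger than that of the countably
generated ideals. It contains the tall ideal of all sets $A$ such that
$\sum_{n\in A}(n+1)^{-s}<\infty$ for some $s<1$. On the other hand, the
only P-ideals in the class are the countably generated ones. Both facts
are proved in Section~\ref{ex}.

The implication (i)$\Rightarrow$(iv) is the imbalance criterion of
\cite[Theorem 4.1]{KZ}, and our derivation of balance from interpolation
is a variant of the argument for \cite[Theorem 3.8]{KZ}. The main work,
done in Sections \ref{cover}--\ref{sol}, is to show that nothing lies
between these two criteria: an ideal without compact interpolation has a
generic gap.

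Our second theorem concerns quotient algebras in ZFC. Just and Krawczyk
\cite{JK} proved that under CH the algebra $\Pw/I$ is isomorphic to
$\Pw/\Fin$ for every $F_\sigma$ ideal $I$. We determine what remains of
this in the Cohen model. Recall from \cite{FKS} that a Boolean algebra has
the \emph{weak Freese--Nation property} if one can assign to each element
$a$ a countable subset $F(a)$ so that whenever $a\le a'$, some
$e\in F(a)\cap F(a')$ satisfies $a\le e\le a'$.

\begin{theorem}\label{cohen}
In the extension of a model of {\rm ZFC+CH} by $\aleph_2$ Cohen reals,
the following are equivalent for any analytic ideal $I$ on $\om$:
\begin{enumerate}
\item[\rm(i)] $\Pw/I$ is isomorphic to $\Pw/\Fin$;
\item[\rm(ii)] $\Pw/I$ has the weak Freese--Nation property;
\item[\rm(iii)] $I$ has compact interpolation.
\end{enumerate}
\end{theorem}

Thus the quotient by the tall ideal above is isomorphic to $\Pw/\Fin$ in
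the Cohen model, while the quotient by the summable ideal is not. The
proof is given in Section~\ref{coh}. Its back-and-forth part follows
Stepr\=ans's characterization of $\Pw/\Fin$ in the Cohen model, as
developed by Dow and Hart \cite{DH}.

We do not know whether compact interpolation can always be witnessed by
the sublevel sets of a single lower semicontinuous submeasure.

\section{Notation}\label{not}

The space $\Pw$ is identified with $2^\om$, and $n=\{0,\dots,n-1\}$.

\begin{description}
\item[\it ideal:] a proper ideal on $\om$ containing all finite sets;
\item[\it hereditary family:] a non-empty subfamily of $\Pw$ closed under
taking subsets;
\item[$\dn Q$:] the family of all subsets of members of $Q$;
\item[$K\vee L$:] the family $\{A\cup B: A\in K,\ B\in L\}$;
\item[$N_s$:] the set $\{\alpha\in\om^\om: s\subset\alpha\}$, for
$s\in\om^{<\om}$.
\end{description}
The operations $\dn$ and $\vee$ preserve compactness. A set belongs to a
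compact hereditary family iff all its finite subsets do. If $K\itp L$ and
$L\sq I$, then $K\sq I$: consider the rectangle $\cR=\cC=\{A\}$ for
$A\in K$.

\begin{lemma}\label{fin}
Let $K,L$ be compact and hereditary. If every $K$-rectangle formed by two
finite families of finite sets has an $L$-separator, then $K\itp L$.
\end{lemma}

\begin{proof}
Let $\cR,\cC$ be a $K$-rectangle. The traces of $\cR$ and $\cC$ on $n$
form a finite $K$-rectangle. The sets of $L$-separators of these traces
are non-empty, compact, and decrease with $n$. Any set in their
intersection is an $L$-separator of $\cR,\cC$.
\end{proof}

\begin{definition}\label{gap}
A \emph{generic gap} for an ideal $I$ is a pair of continuous maps
$f_0:Y_0\to\Pw$ and $f_1:Y_1\to\Pw$, on non-empty Polish spaces, such
that
\begin{enumerate}
\item[(G1)] $f_0(y_0)\cap f_1(y_1)\in I$ for comeager many pairs
$\ang{y_0,y_1}$;
\item[(G2)] for every $b\sq\om$, at least one of the sets
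$\{y_0: f_0(y_0)\dif b\in I\}$ and $\{y_1: f_1(y_1)\cap b\in I\}$ is
meager.
\end{enumerate}
\end{definition}

The \emph{Solovay model} is the model $\rL(\mathbb R)$ of the extension of
$\rL$ by the L\'evy collapse of an inaccessible cardinal. (Any other
ground model will do, if its elements are allowed as parameters in
definitions.) It satisfies ZF+DC. For a set of ordinals $x$, the class
$\OD_x$ consists of the sets definable from $x$ and ordinals. We use the
following standard properties of the model \cite{Sol}.
\begin{enumerate}
\item[(S1)] Every set is $\OD_x$ for some $x$, and every subset of a
Polish space has the Baire property. The $\OD_x$ reals are the reals of
$\rL[x]$, and there are countably many of them.
\item[(S2)] Every real lies in a generic extension of $\rL[x]$ by
$\mathrm{Coll}(\om,\lambda)$ for some $\lambda<\om_1$, and this forcing
has only countably many subsets in $\rL[x]$.
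\item[(S3)] For each $\OD_x$ set $X$ of reals there is a formula $\theta$,
with parameters in $\rL[x]$, such that $r\in X$ iff
$\rL[x][r]\models\theta(r)$. Hence points Cohen generic over $\rL[x]$
avoid all meager $\OD_x$ sets.
\end{enumerate}

Balance is defined in \cite{KZ} in terms of a relation ``$y_0$ and $y_1$
are independent over $x$'' on sets of ordinals. We need only two of its
properties. They are used in the proofs of Theorems 3.1 and 4.1 of
\cite{KZ}, and are familiar facts about mutual genericity.
\begin{enumerate}
\item[(I1)] If $y_0,y_1$ are independent over $x$, and
$S_0\in\OD_{xy_0}$, $S_1\in\OD_{xy_1}$ are disjoint subsets of
$[\om]^{<\om}$, then some $\OD_x$ set includes $S_0$ and is disjoint from
$S_1$.
\item[(I2)] The coordinates of a pair Cohen generic over $\rL[x]$ are
independent over $x$.
\end{enumerate}

The \emph{ultrafilter theory} of $I$ has a propositional variable for each
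subset of $\om$, and says that the true variables form an ultrafilter
disjoint from $I$. Each formula is provably equivalent to a variable, and
$a\to b$ is provable iff $a\dif b\in I$. Therefore the definition of a
balanced theory \cite[Definition 2.5]{KZ} takes the following form.

\begin{definition}\label{bal}
The ultrafilter theory of $I$ is \emph{balanced} if, whenever $I\in\OD_x$,
$y_0,y_1$ are independent over $x$, and sets $a_0\in\OD_{xy_0}$,
$a_1\in\OD_{xy_1}$ satisfy $a_0\cap a_1\in I$, there is $b\in\OD_x$ with
$a_0\dif b\in I$ and $a_1\cap b\in I$.
\end{definition}

\section{Covering by closed sets}\label{cover}

The next lemma is a form of the covering theorem of Solecki \cite{S94},
which Di Prisco and Todorcevic \cite{DT} extended to the Solovay model. We
need the covering sets to be $\OD_x$. To get this we remove all definable
sets of the desired kind and force below the remainder, as Kanovei and
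Lyubetsky \cite{KL} do when they cover thin sets by OD chains.

\begin{lemma}\label{cov}
Let $X\sq\Pw$, and let $\cG$ be a collection of closed subsets of $\Pw$.
Suppose that there is no continuous $g:\om^\om\to X$ such that
$\overline{g[N_s]}\notin\cG$ for all $s\in\om^{<\om}$.
\begin{enumerate}
\item[\rm(i)] If $X$ is analytic, then countably many members of $\cG$
cover $X$.
\item[\rm(ii)] In the Solovay model, if $X$ and $\cG$ are $\OD_x$, then
the $\OD_x$ members of $\cG$ cover $X$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $X$ be the range of a continuous map $g_0$ on $\om^\om$. Let $W$
be the union of all $N_t$ such that $g_0[N_t]$ is covered by countably
many members of $\cG$. Then $g_0[W]$ is so covered too. Suppose that the
closed set $F=\om^\om\dif W$ is non-empty. If $F\cap N_t\ne\varnothing$
then $\overline{g_0[F\cap N_t]}\notin\cG$, as otherwise $N_t\sq W$. Take a
continuous $\pi:\om^\om\to F$ which maps each $N_s$ onto a set of the form
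$F\cap N_t$. Then $g=g_0\circ\pi$ contradicts the hypothesis.

(ii) Suppose that the $\OD_x$ set $X'=X\dif\bigcup(\cG\cap\OD_x)$ is
non-empty. By (S2) and (S3) there are $\lambda<\om_1$, a condition
$p\in\mathrm{Coll}(\om,\lambda)$ and a name $\dot A\in\rL[x]$ such that
$\dot A[H]\in X'$ for every $\rL[x]$-generic filter $H$ containing $p$.
For $q\le p$ put
\[
X_q=\{\dot A[H]: H\text{ is $\rL[x]$-generic and }q\in H\}.
\]
This is a non-empty $\OD_x$ subset of $X'$. So $\overline{X_q}$ is an
$\OD_x$ set which meets $X'$, and hence it is not in $\cG$.

Enumerate the dense open sets of $\rL[x]$ as $D'_k$, $k<\om$, and let
$D_k$ consist of the conditions in $D'_k$ that decide $\dot A\cap k$. Put
$q_\varnothing=p$, and let $q_{s\we i}$, $i<\om$, list all conditions in
$D_{|s|}$ below $q_s$. For $\alpha\in\om^\om$ the conditions
$q_{\alpha\res k}$ generate an $\rL[x]$-generic filter $H_\alpha$. The map
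$g(\alpha)=\dot A[H_\alpha]$ is continuous, and $g[N_s]\sq X_{q_s}$. Every
generic filter containing $q_s$ contains some $q_{s\we i}$ that decides a
prescribed initial segment of $\dot A$. Thus $g[N_s]$ is dense in
$X_{q_s}$, and $\overline{g[N_s]}=\overline{X_{q_s}}\notin\cG$ for all
$s$, contrary to the hypothesis.
\end{proof}

\section{Construction of a gap}\label{build}

In this section, either $I$ is an analytic ideal or we work in the Solovay
model. In both settings the sets to which we apply category arguments have
the Baire property.

\begin{proposition}\label{mk}
Let $g:\om^\om\to I$ be continuous, and put $Q_s=\overline{g[N_s]}$. Then
$I$ has a generic gap in each of the following two cases:
\begin{enumerate}
\item[\rm(A)] no $Q_s$ is included in $I$;
\item[\rm(B)] $I$ is the union of an increasing sequence of compact
hereditary families $L_m$, each $L_m\vee\cP(n)$ is included in some
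$L_{m'}$, and $\dn Q_s\itp L_m$ fails for all $s$ and $m$.
\end{enumerate}
\end{proposition}

Examples 4.2 and 4.3 of \cite{KZ} are prototypes of these two cases. A
tree like the one in case (A) also occurs in the characterization of
$F_\sigma$ ideals as P$^+$(tree) ideals; see \cite{HMTU} and, for the
Solovay model, \cite{GN}.

The plan is to attach to each $s$ a block of integers in which $f_0$ and
$f_1$ are hard to separate. The points $y_0$ and $y_1$ will jointly choose
a branch of $\om^{<\om}$. Each map will be active on every block that its
own argument allows, so that both are active only along the branch.

\begin{proof}
Call a finite set \emph{$s$-admissible} if it is included in $g(\alpha)$
for some $\alpha\in N_s$. Every finite member of $\dn Q_s$ is
$s$-admissible.

\medskip\noindent\textbf{Step 1: blocks.}
For each $s\in\om^{<\om}$ we define a set $Z_s\sq\om$, non-empty compact
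metric spaces $U_s,V_s$, continuous maps
\[
R_s:U_s\to\cP(Z_s),\qquad C_s:V_s\to\cP(Z_s),
\]
and non-empty clopen sets $U_{si}\sq U_s$, $V_{si}\sq V_s$, indexed by
$i\in J_s\sq\om$, so that:
\begin{enumerate}
\item[(1)] the sets $Z_s$ are pairwise disjoint;
\item[(2)] the sets $U_{si}\times V_{si}$, $i\in J_s$, are pairwise
disjoint, and their union is dense in $U_s\times V_s$;
\item[(3)] on $U_{si}\times V_{si}$ the set $R_s(u)\cap C_s(v)$ has a
constant value $F_{si}$, which is finite and $s$-admissible.
\end{enumerate}

\emph{Case} (A). Pick $X_s\in Q_s\dif I$. The ideal $I\cap\cP(X_s)$ on
$X_s$ is proper, contains the finite sets, and has the Baire property. By
Talagrand's theorem \cite{T}, there is a partition of $X_s$ into non-empty
finite pieces such that no union of infinitely many pieces belongs to $I$.
By a recursion of length $\om$, choose pairwise disjoint sets $E_{st}$,
for $s\in\om^{<\om}$ and $t\in2^{<\om}$, so that $E_{st}$ is a piece of
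$X_s$. Put
\[
Z_s=\bigcup_tE_{st},\qquad U_s=V_s=2^\om,\qquad
R_s(u)=C_s(u)=\bigcup_nE_{s,u\res n}.
\]
Let the sets $U_{si}\times V_{si}$ list all products
$[t\we e]\times[t\we(1-e)]$ of basic clopen sets, where $t\in2^{<\om}$ and
$e<2$. On such a product $R_s(u)\cap C_s(v)=\bigcup_{t'\sq t}E_{st'}$, a
finite subset of $X_s$. So (1)--(3) hold, and moreover
\begin{enumerate}
\item[(4A)] $R_s(u)=C_s(u)\notin I$ for all $u\in2^\om$.
\end{enumerate}

\emph{Case} (B). We treat the sequences $s$ one at a time, in order type
$\om$, and all sets $Z_s$ will be finite. At the step for $s$, let $n$
exceed all integers used so far, and choose $m$ with
$L_{|s|}\vee\cP(n)\sq L_m$. By Lemma~\ref{fin} there is a
$\dn Q_s$-rectangle, formed by finite families of finite sets, with no
$L_m$-separator. Delete the integers below $n$ from all its sets, and call
the resulting families $U_s$ and $V_s$. They still form a
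$\dn Q_s$-rectangle, and by the choice of $m$,
\begin{enumerate}
\item[(4B)] the pair $U_s,V_s$ has no $L_{|s|}$-separator.
\end{enumerate}
In particular both families are non-empty. Give them the discrete
topology, let $Z_s$ be the union of all their members, let $R_s,C_s$ be
the identity maps, and let the sets $U_{si}\times V_{si}$ list the
singletons of $U_s\times V_s$. Again (1)--(3) hold.

\medskip\noindent\textbf{Step 2: the maps.}
We define a tree $T\sq\om^{<\om}$ and an injection $h\mapsto s(h)$ from
$T$ to $\om^{<\om}$. Put $\varnothing\in T$ and
$s(\varnothing)=\varnothing$. The immediate successors of $h\in T$ are the
sequences $h\we i$ with $i\in J_{s(h)}$. By (3) and the continuity of $g$,
we can choose a proper extension $s(h\we i)$ of $s(h)$ such that
\begin{enumerate}
\item[(5)] $F_{s(h),i}\sq g(\alpha)$ for all $\alpha\in N_{s(h\we i)}$.
\end{enumerate}
This remains true for longer extensions. So, by treating the nodes in
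order type $\om$, we can give all the sequences $s(h)$ different lengths.
Put
\[
Y_0=\prod_{h\in T}U_{s(h)},\qquad Y_1=\prod_{h\in T}V_{s(h)}.
\]
Say that $y_0\in Y_0$ \emph{follows} $h\in T$ if
$y_0(h\res k)\in U_{s(h\res k),h(k)}$ for all $k<|h|$. For $y_1\in Y_1$
use $V$ in place of $U$. These are clopen conditions, and they involve
only the coordinates that are proper initial segments of $h$. Define
\begin{align*}
f_0(y_0)&=\bigcup\{R_{s(h)}(y_0(h)): y_0\text{ follows }h\},\\
f_1(y_1)&=\bigcup\{C_{s(h)}(y_1(h)): y_1\text{ follows }h\}.
\end{align*}
By (1), each integer can be contributed by at most one $h$. Hence both
maps are continuous.

\medskip\noindent\textbf{Step 3: proof of} (G1).
Let $D$ be the set of pairs $\ang{y_0,y_1}$ such that for each $h\in T$
the pair $\ang{y_0(h),y_1(h)}$ lies in some
$U_{s(h),i}\times V_{s(h),i}$. By (2), $D$ is a dense $G_\delta$ set, and
for a pair in $D$ the index $i$ is unique. So the nodes followed by both
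$y_0$ and $y_1$ are exactly the initial segments of one infinite branch
$\gamma$ of $T$. Let $\alpha=\bigcup_ks(\gamma\res k)$. By (1), (3) and
(5),
\[
f_0(y_0)\cap f_1(y_1)=\bigcup_kF_{s(\gamma\res k),\gamma(k)}
\sq g(\alpha)\in I .
\]

\medskip\noindent\textbf{Step 4: proof of} (G2).
We first note the following.
\begin{enumerate}
\item[$(*)$] Given $m<\om$ and non-empty open sets $O_0\sq Y_0$,
$O_1\sq Y_1$, there are $h\in T$ with $|s(h)|\ge m$, and non-empty open
sets $O'_0\sq O_0$, $O'_1\sq O_1$, which impose no restriction on the
coordinate $h$ and all of whose points follow $h$.
\end{enumerate}
Indeed, we may assume that $O_0,O_1$ restrict only finitely many
coordinates. Take a pair in $D\cap(O_0\times O_1)$, with branch $\gamma$.
Let $h\subset\gamma$ have length at least $m$ and lie outside those
coordinates. Let $O'_j$ be the set of points of $O_j$ that follow $h$.

Now suppose that for some $b$ both sets in (G2) are non-meager.

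In case (A), these sets are comeager in some non-empty open sets
$O_0,O_1$. Apply $(*)$ with $m=0$, and write $s=s(h)$. For $y_0\in O'_0$
we have $R_s(y_0(h))\sq f_0(y_0)$. By the Kuratowski--Ulam theorem,
$R_s(u)\dif b\in I$ for comeager many $u\in2^\om$. In the same way
$C_s(u)\cap b\in I$ for comeager many $u$. Any $u$ with both properties
contradicts (4A).

In case (B), for some $m$ the closed sets
$\{y_0:f_0(y_0)\dif b\in L_m\}$ and $\{y_1:f_1(y_1)\cap b\in L_m\}$ are
both non-meager. So they include non-empty open sets $O_0,O_1$. Apply
$(*)$ with this $m$, and write $s=s(h)$. Each $R\in U_s$ equals $y_0(h)$
for some $y_0\in O'_0$, whence
$R\dif b\sq f_0(y_0)\dif b\in L_m\sq L_{|s|}$. In the same way
$C\cap b\in L_{|s|}$ for each $C\in V_s$. This contradicts (4B).
\end{proof}

\section{Balanced ideals in the Solovay model}\label{sol}

We now combine the last two sections and prove Theorem~\ref{main}.

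\begin{proposition}\label{dich}
Let $I$ be an ideal with no generic gap.
\begin{enumerate}
\item[\rm(i)] If $I$ is analytic, then $I$ has compact interpolation.
\item[\rm(ii)] In the Solovay model, if $I\in\OD_x$, then for every
$A\in I$ there are compact hereditary $\OD_x$ families $K,L\sq I$ with
$A\in K$ and $K\itp L$.
\end{enumerate}
\end{proposition}

\begin{proof}
First let $\cG$ consist of the non-empty closed subsets of $I$. By
Proposition~\ref{mk}(A), Lemma~\ref{cov} applies to $X=I$. So $I$ is the
union of a sequence of non-empty closed sets $P_n$. In case (ii) we let
this sequence list all $\OD_x$ members of $\cG$; there are countably many
by (S1). Put
\[
L_m=\cP(m)\vee\dn P_0\vee\dots\vee\dn P_m .
\]
These compact hereditary families increase, their union is $I$, and
$L_m\vee\cP(n)\sq L_{\max(m,n)}$.

Next let $\cG$ consist of the non-empty closed sets $Q$ such that
$\dn Q\itp L_m$ for some $m$. In case (ii) every $L_m$ is $\OD_x$, and
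every compact hereditary $\OD_x$ subfamily of $I$ is included in some
$L_m$. So $\cG$ does not depend on the enumeration, and is $\OD_x$. By
Proposition~\ref{mk}(B), Lemma~\ref{cov} applies again. It covers $I$ by
countably many sets $Q\in\cG$, which are $\OD_x$ in case (ii). The
families $K=\dn Q$, with the corresponding $L_m$, are as required.
\end{proof}

\noindent\textbf{Proof of Theorem~\ref{main}.}
The implication (ii)$\Rightarrow$(iii) is trivial, and
(iv)$\Rightarrow$(ii) follows from Proposition~\ref{dich}(ii) and (S1).

(iii)$\Rightarrow$(iv). Let $I=\bigcup_nK_n$ be as in (iii), and let
$f_0,f_1$ be continuous maps satisfying (G1). One of the closed sets
$\{\ang{y_0,y_1}:f_0(y_0)\cap f_1(y_1)\in K_n\}$ is non-meager, so it
includes a non-empty open set $O_0\times O_1$. Then $f_0[O_0],f_1[O_1]$ is
a $K_n$-rectangle. Any $I$-separator of it violates (G2).

(i)$\Rightarrow$(iv). Let $f_0,f_1$ be a generic gap. Choose $x$ so that
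$I$ is $\OD_x$ and the spaces and maps are coded in $\rL[x]$. Let
$\ang{y_0,y_1}\in Y_0\times Y_1$ be Cohen generic over $\rL[x]$, and put
$a_j=f_j(y_j)$. By (G1) and (S3), $a_0\cap a_1\in I$. If $b\in\OD_x$, then
both sets in (G2) are $\OD_x$, and the meager one omits the corresponding
point $y_j$. Thus $a_0\dif b\notin I$ or $a_1\cap b\notin I$. In view of
(I2), the theory is not balanced.

(iv)$\Rightarrow$(i). Let $x,y_0,y_1,a_0,a_1$ be as in
Definition~\ref{bal}. Apply Proposition~\ref{dich}(ii) to
$A=a_0\cap a_1$, obtaining $K$ and $L$. Since $K$ is hereditary, the sets
\[
S_0=[a_0]^{<\om}\in\OD_{xy_0},\qquad
S_1=\{u\in[\om]^{<\om}:u\cap a_1\notin K\}\in\OD_{xy_1}
\]
are disjoint. By (I1) there is an $\OD_x$ set $S\sq[\om]^{<\om}$ that
includes $S_0$ and is disjoint from $S_1$. Put
\[
\cC=\{C\sq\om:\forall u\in S\ (u\cap C\in K)\}.
\]
Then $S,\cC$ is an $\OD_x$ $K$-rectangle, and $a_1\in\cC$. Its
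$L$-separators form a non-empty compact $\OD_x$ set. The lexicographically
least of them, $b$, is therefore $\OD_x$. We have $a_1\cap b\in L$. Also
$u\dif b\in L$ for every finite $u\sq a_0$, so $a_0\dif b\in L$. As
$L\sq I$, the set $b$ is as required.
\done{Theorem~\ref{main}}

\section{Examples and corollaries}\label{ex}

\begin{example}[countably generated ideals]\label{e1}
We have $\cP(A)\itp\cP(A)$ for any $A\sq\om$, because $b=\bigcup\cR$ is a
$\cP(A)$-separator of any $\cP(A)$-rectangle $\cR,\cC$. So every countably
generated ideal has compact interpolation. \qed
\end{example}

\begin{example}[a tall ideal]\label{e2}
Let
\[
I=\Bigl\{A\sq\om:\ \exists s<1\ \sum_{n\in A}(n+1)^{-s}<\infty\Bigr\}.
\]
Divide $\om$ into consecutive intervals $c_j$ with $|c_j|=2^j$, and for
$k\ge1$ put
\[
K_k=\{A:\ |A\cap c_j|\le k\cdot2^{j(1-1/k)}\text{ for all }j\}.
\]
These families are compact and hereditary. Since $2^j\le n+1<2^{j+1}$ for
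$n\in c_j$, we have $I=\bigcup_kK_k$. Every infinite set has an infinite
subset in $K_1$. So $I$ is tall, and hence not countably generated.

We claim that $K_k\itp K_{2k}$. Let $\cR,\cC$ be a $K_k$-rectangle. We
choose $b\cap c_j$ greedily, for each $j$ separately. Put $N=2^j$ and
begin with the empty set. As long as some $R\in\cR$ has more than
$N^{1-1/(2k)}$ points in $c_j\dif b$, add $R\cap c_j$ to $b$. This stops
after at most $N^{1/(2k)}$ additions. At the end
$|(R\dif b)\cap c_j|\le N^{1-1/(2k)}$ for all $R\in\cR$, while for all
$C\in\cC$,
\[
|C\cap b\cap c_j|\le N^{1/(2k)}\cdot kN^{1-1/k}=kN^{1-1/(2k)} .
\]
Thus $b$ is a $K_{2k}$-separator, and $I$ has compact interpolation. \qed
\end{example}

\begin{corollary}[in the Solovay model]
There is a tall ideal on $\om$ whose ultrafilter theory is balanced. In
particular, the sufficient condition of {\rm\cite[Theorem 3.1]{KZ}} is not
necessary. \qed
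\end{corollary}

No such example exists among P-ideals.

\begin{proposition}\label{P}
A P-ideal with compact interpolation is countably generated.
\end{proposition}

\begin{proof}
Let $I=\bigcup_nK_n$ be such an ideal; it is $F_\sigma$. By Solecki's
theorem on analytic P-ideals \cite{S99}, there is a lower semicontinuous
submeasure $\varphi$ such that $I=\{A:\lim_n\varphi(A\dif n)=0\}$ and
$\varphi(A\mathbin\triangle B)$ is a complete metric on $I$, with a
topology finer than the usual one. By the Baire category theorem some
$K=K_n$ includes a ball, of radius $\delta>0$ and centre $B$, say. If $A$
is finite and $\varphi(A)<\delta$, then $A\cup B\in K$, so $A\in K$. By
compactness, $K$ contains every set $A$ with $\varphi(A)<\delta$.

Put $S=\{n:\varphi(\{n\})<\delta/2\}$. Each member of $I$ has only
finitely many points outside $S$. So it suffices to prove that $S\in I$.

Suppose otherwise. Then $\varphi(S\dif n)\ge\delta$ for all $n$. Adding
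points one at a time, we find pairwise disjoint finite sets $F_j\sq S$,
$j<\om$, with $\delta/2\le\varphi(F_j)<\delta$. Take a copy of the Rado
graph on $\om$. Let $\cR$ consist of the sets $\bigcup_{j\in X}F_j$ where
$X$ is a clique, and let $\cC$ consist of such unions where $X$ is an
independent set. A clique and an independent set share at most one vertex,
so $\cR,\cC$ is a $K$-rectangle. Let $b$ be an $I$-separator of it.

For each $j$ we have $\varphi(F_j\dif b)\ge\delta/4$ or
$\varphi(F_j\cap b)\ge\delta/4$. The Rado graph is indivisible, so one of
these inequalities holds throughout an induced copy of it. This copy
contains both an infinite clique and an infinite independent set. Hence
some set $R\dif b$ with $R\in\cR$, or some set $C\cap b$ with $C\in\cC$,
includes infinitely many disjoint finite sets of submeasure at least
$\delta/4$. Such a set is not in $I$, a contradiction.
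\end{proof}

\section{Analytic quotients in the Cohen model}\label{coh}

It remains to prove Theorem~\ref{cohen}. Let $M\models{\rm ZFC+CH}$, and
let $G$ add $\aleph_2$ Cohen reals to $M$. We work in $M[G]$. Put
$\dB=\Pw/I$, and write $[a]$ for the class of $a$. Any given real belongs
to an intermediate extension which satisfies CH, and over which $M[G]$ is
again an extension by $\aleph_2$ Cohen reals. So we may assume that $I$,
and any other fixed object coded by a real, is coded in $M$.

The implication (i)$\Rightarrow$(ii) holds because $\Pw/\Fin$ has the weak
Freese--Nation property in this model; see \cite{FKS,DH}.

\medskip\noindent\textbf{Proof of} (ii)$\Rightarrow$(iii).
Let $F$ witness the weak Freese--Nation property of $\dB$, and suppose
that (iii) fails. By Proposition~\ref{dich}(i) there is a generic gap
$f_0,f_1$. We assume that it is coded in $M$, together with a dense
$G_\delta$ set witnessing (G1).

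The $\xi$th Cohen real yields a pair
$\ang{y_0^\xi,y_1^\xi}\in Y_0\times Y_1$ that is Cohen generic over
$M[G\res S]$ for every $S\sq\om_2\dif\{\xi\}$ in $M$. Put
\[
p_\xi=[f_0(y_0^\xi)],\qquad q_\xi=[\om\dif f_1(y_1^\xi)].
\]
Choose a countable set $S_\xi\sq\om_2$ in $M$ such that every element of
$F(p_\xi)\cup F(q_\xi)$ has a representative in $M[G\res S_\xi]$. Take
$\eta\ge\om_1$ outside $\bigcup_{\xi<\om_1}S_\xi$, and then take
$\xi<\om_1$ outside $S_\eta$.

The pair $\ang{y_0^\xi,y_1^\eta}$ is Cohen generic over $M$, so
$p_\xi\le q_\eta$. Pick $e\in F(p_\xi)\cap F(q_\eta)$ between them. It has
representatives $b\in M[G\res S_\eta]$ and $b'\in M[G\res S_\xi]$. The
analytic set $\{y_0:f_0(y_0)\dif b\in I\}$ is coded in $M[G\res S_\eta]$
and contains the point $y_0^\xi$, which is Cohen generic over that model.
So this set is non-meager. Likewise $\{y_1:f_1(y_1)\cap b'\in I\}$ is
non-meager, since it contains $y_1^\eta$. As
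$b\mathbin\triangle b'\in I$, this contradicts (G2). \qed

\medskip
For the last implication, fix families $K_n,L_n$, coded in $M$, that
witness the compact interpolation of $I$. By Lemma~\ref{fin}, the relations
$K_n\itp L_n$ hold in all intermediate models. For $\alpha<\om_2$ put
\[
M_\alpha=M[G\res\alpha],\qquad\dB_\alpha=\{[a]:a\in\Pw\cap M_\alpha\}.
\]
Then $|\dB_\alpha|\le\aleph_1$, and every subset of $\dB$ of size at most
$\aleph_1$ is included in some $\dB_\alpha$. If $\alpha$ has cofinality
$\om_1$, then $\dB_\alpha=\bigcup_{\beta<\alpha}\dB_\beta$.

For a subalgebra $\dA\sq\dB$ and $p\in\dB$, let
$\dA\res p=\{e\in\dA:e\le p\}$. We call $\dA$ a \emph{$\sigma$-subalgebra}
if all the ideals $\dA\res p$ are countably generated.

\begin{lemma}\label{sig}
Each $\dB_\alpha$ is a $\sigma$-subalgebra of $\dB$.
\end{lemma}

\begin{proof}
Let $a\sq\om$. We show that the elements of $\dB_\alpha$ disjoint from
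$[a]$ form a countably generated ideal. We have $a=\dot a[H]$, where
$\dot a\in M_\alpha$ and $H$ is generic over $M_\alpha$ for a countable
forcing. For a condition $r$ and $n<\om$, define in $M_\alpha$
\begin{align*}
\cR_r&=\{u\in[\om]^{<\om}:\exists r'\le r\ (r'\Vdash u\sq\dot a)\},\\
\cC_{rn}&=\{C\sq\om:\forall u\in\cR_r\ (u\cap C\in K_n)\}.
\end{align*}
This is a $K_n$-rectangle, so it has an $L_n$-separator
$b_{rn}\in M_\alpha$. If $r\in H$, then all finite subsets of $a$ belong
to $\cR_r$, and therefore $a\dif b_{rn}\in L_n$. Thus $[\om\dif b_{rn}]$
is disjoint from $[a]$.

Conversely, let $C\in M_\alpha$ and $C\cap a\in I$. For some $n$, a
condition $r\in H$ forces $C\cap\dot a\in K_n$. Then $C\in\cC_{rn}$, so
$[C]\le[\om\dif b_{rn}]$. Hence the countably many elements
$[\om\dif b_{rn}]$, where $r\in H$ and $n<\om$, generate the ideal.
\end{proof}

\begin{lemma}\label{real}
Let $\dA\sq\dB$ be a subalgebra of size at most $\aleph_1$. Let $J_0,J_1$
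be countably generated, possibly improper, ideals of $\dA$ with
$J_0\cap J_1=\{0\}$. Then there is $p\in\dB$ with $\dA\res p=J_0$ and
$\dA\res(-p)=J_1$.
\end{lemma}

\begin{proof}
Let the classes of $u'_k$ and of $v'_k$, $k<\om$, generate $J_0$ and $J_1$
respectively. Put
\[
u_n=\bigcup_{k\le n}\Bigl(u'_k\dif\bigcup_{j\le k}v'_j\Bigr),\qquad
v_n=\bigcup_{k\le n}\Bigl(v'_k\dif\bigcup_{j\le k}u'_j\Bigr).
\]
These sequences increase, their classes generate the same ideals, and
$u_n\cap v_n=\varnothing$. Choose $\alpha$ so that $\dA\sq\dB_\alpha$ and
both sequences lie in $M_\alpha$.

Consider the forcing whose conditions are pairs
$\ang{s,n}\in2^{<\om}\times\om$. A condition $\ang{t,k}$ extends
$\ang{s,n}$ if $s\sq t$, $n\le k$, and on the interval $[|s|,|t|)$ the
string $t$ is $1$ on $u_n$ and $0$ on $v_n$. This forcing is countable, so
$M[G]$ contains a filter generic for it over $M_\alpha$. Let $a\sq\om$ be
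the resulting set. All sets $u_n\dif a$ and $v_n\cap a$ are finite. So
$p=[a]$ satisfies $J_0\sq\dA\res p$ and $J_1\sq\dA\res(-p)$.

Suppose that $c\in M_\alpha$ and $[c]\in\dA\dif J_0$. Given $m$ and a
condition $\ang{s,n}$, the set $c\dif(u_n\cup|s|)$ is not in $I$. So it
has a finite subset $w\notin K_m$, and we can extend the condition so as
to force $w\cap a=\varnothing$. By genericity $c\dif a\notin K_m$ for all
$m$, that is, $[c]\not\le p$. The argument for $J_1$ is symmetric.
\end{proof}

\noindent\textbf{Proof of} (iii)$\Rightarrow$(i).
By Example~\ref{e1}, both lemmas also hold for $\dB'=\Pw/\Fin$ and its
subalgebras $\dB'_\alpha$. Call a \emph{partial isomorphism} any
isomorphism $h:\dA\to\dA'$ between $\sigma$-subalgebras of $\dB$ and
$\dB'$ of size at most $\aleph_1$. The union of a countable chain of
partial isomorphisms is again one.

Any $p\in\dB$ can be added to the domain of such an $h$. Indeed,
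Lemma~\ref{real} gives $p'\in\dB'$ with
\[
\dA'\res p'=h[\dA\res p],\qquad\dA'\res(-p')=h[\dA\res(-p)].
\]
By Sikorski's extension criterion, $h$ extends to an isomorphism of the
generated subalgebras $\dA(p)$ and $\dA'(p')$ that sends $p$ to $p'$.
These are $\sigma$-subalgebras, because
\[
(e\wedge p)\vee(e'\wedge-p)\le d
\quad\Longleftrightarrow\quad
e\le d\vee-p\ \text{ and }\ e'\le d\vee p .
\]
Symmetrically, any element of $\dB'$ can be added to the range.

Next, any partial isomorphism $h$ extends to an isomorphism of $\dB_\beta$
onto $\dB'_\beta$, for arbitrarily large $\beta<\om_2$. To see this, build
a continuous chain $h_\xi$, $\xi<\om_1$, of partial isomorphisms extending
$h$, together with a strictly increasing sequence of ordinals
$\beta_\xi<\om_2$ that starts as high as we wish. We require that the
domain and range of $h_\xi$ lie in $\dB_{\beta_\xi}$ and
$\dB'_{\beta_\xi}$. By the usual bookkeeping, each of the at most
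$\aleph_1$ elements of these two algebras is added at some later step. Let
$\beta=\sup_\xi\beta_\xi$. As $\beta$ has cofinality $\om_1$, the union of
the chain maps $\dB_\beta$ onto $\dB'_\beta$. It is a partial isomorphism
by Lemma~\ref{sig}.

Finally, start with the two-element subalgebras and repeat the last
construction $\om_2$ times, with increasing $\beta$, taking unions at
limit stages. At a stage of countable cofinality the union is a partial
isomorphism, being the union of a countable chain. At a stage of
cofinality $\om_1$ it maps some $\dB_\beta$ onto $\dB'_\beta$, so
Lemma~\ref{sig} applies. The union of the whole chain is an isomorphism of
$\dB$ onto $\dB'$.
\done{Theorem~\ref{cohen}}

\begin{thebibliography}{99}

\bibitem{DT} C.~A. Di Prisco and S. Todorcevic, \emph{Perfect-set
properties in $L(\mathbb R)[U]$}, Adv. Math. 139 (1998), 240--259.

\bibitem{DH} A. Dow and K.~P. Hart, \emph{Applications of another
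characterization of $\beta\mathbb N\setminus\mathbb N$}, Topology Appl.
122 (2002), 105--133.

\bibitem{FKS} S. Fuchino, S. Koppelberg and S. Shelah, \emph{Partial
orderings with the weak Freese--Nation property}, Ann. Pure Appl. Logic 80
(1996), 35--54.

\bibitem{GN} O. Guzm\'an Gonz\'alez and J. Navarro-Castillo, \emph{Ideals
dichotomies in the Solovay model}, arXiv:2612.16133.

\bibitem{H} F. Hausdorff, \emph{Die Graduierung nach dem Endverlauf},
Abh. K\"onigl. S\"achs. Ges. Wiss. Leipzig 31 (1909), 295--334.

\bibitem{HMTU} M. Hru\v s\'ak, D. Meza-Alc\'antara, E. Th\"ummel and
C. Uzc\'ategui, \emph{Ramsey type properties of ideals}, Ann. Pure Appl.
Logic 168 (2017), 2022--2049.

\bibitem{JK} W. Just and A. Krawczyk, \emph{On certain Boolean algebras
$\mathscr P(\omega)/I$}, Trans. Amer. Math. Soc. 285 (1984), 411--429.

\bibitem{KL} V. Kanovei and V. Lyubetsky, \emph{On countable cofinality
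and decomposition of definable thin orderings}, Fund. Math. 235 (2016),
13--36.

\bibitem{KZ} J. Kowalczyk and J. Zapletal, \emph{More on the Boolean Prime
Ideal Theorem}, arXiv:2607.16747.

\bibitem{LZ} P.~B. Larson and J. Zapletal, \emph{Geometric Set Theory},
Math. Surveys Monogr. 248, Amer. Math. Soc., 2020.

\bibitem{S94} S. Solecki, \emph{Covering analytic sets by families of
closed sets}, J. Symbolic Logic 59 (1994), 1022--1031.

\bibitem{S99} S. Solecki, \emph{Analytic ideals and their applications},
Ann. Pure Appl. Logic 99 (1999), 51--72.

\bibitem{Sol} R.~M. Solovay, \emph{A model of set-theory in which every
set of reals is Lebesgue measurable}, Ann. of Math. 92 (1970), 1--56.

\bibitem{T} M. Talagrand, \emph{Compacts de fonctions mesurables et
filtres non mesurables}, Studia Math. 67 (1980), 13--43.

\end{thebibliography}

\end{document}
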